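\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Nonnegatively curved metrics on $\R^n$]
{\bf Spaces of complete nonnegatively curved metrics on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $n\ge 2$ the complete metrics of positive sectional
curvature on $\R^n$ that have the origin as a soul form, in the $C^\infty$
topology, a space homeomorphic to the Hilbert space $\ell^2$. The space of
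all complete nonnegatively curved metrics on $\R^3$ has a dense open subset
homeomorphic to $\ell^2$, and is itself homeomorphic to $\ell^2$ once the
topology is refined to make the Busemann function depend continuously on the
metric. The last two statements hold in all dimensions for positive sectional
curvature and for nonnegative complex sectional curvature. For positive
curvature we also treat the $C^k$ topologies with $2\le k<\infty$. In place
of uniformization the proof uses convex hypersurfaces and the Ricci flow.
\end{abstract}
\maketitle

\section{Introduction}

Most results on spaces of nonnegatively curved metrics on open manifolds
detect connected components~\cite{KPT, BKS} or higher homotopy
groups~\cite{BFK, TW}. Homeomorphism types have been found for surfaces.
Belegradek and Hu~\cite{BH} identified the space of complete nonnegatively
curved metrics on the plane with the separable Hilbert space $\ell^2$, and
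Banakh and Belegradek~\cite{BB} treated the $2$-sphere, the projective plane,
and the H\"older topologies. Both papers rest on uniformization. For results
on connectedness and contractibility of spaces of metrics on compact manifolds
of dimension two and three see~\cite{CaW, AMW, BK}.

In what follows $k$ is a nonnegative integer or $\infty$, all metrics are
smooth, and the {\it $C^k$ topology\,} refers to convergence on compact sets.
We write $\cR^k(M)$ for the space of complete Riemannian metrics on $M$ in this
topology, and $\cR^k_{\ge 0}(M)$, $\cR^k_{>0}(M)$ for the subspaces of metrics
of nonnegative and of positive sectional curvature. The model spaces are
$\Omega^\infty=\ell^2$ and, for finite $k$, $\Omega^k=\Sigma^\omega$, the
countable power of the linear span of the Hilbert cube in $\ell^2$.

Our aim is to carry the theorem of~\cite{BH} to higher dimensions. The role of
the conformal factor is taken by the {\it Busemann function}
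\[
b_g(x)=\limsup_{y\to\infty}\big(d_g(0,y)-d_g(x,y)\big)
\]
of $g\in\cR^k_{\ge 0}(\R^n)$, which is Wu's version~\cite{Wu} of the convex
exhaustion of Cheeger and Gromoll~\cite{CG}. If $g$ has positive curvature,
then $b_g$ has exactly one minimum point, the {\it soul\,}. We call $g$
{\it centered\,} if this point is the origin, that is, if $b_g\ge 0$.
Every complete open manifold of positive curvature is diffeomorphic to
$\R^n$~\cite{GM}, and its metric becomes centered after a translation, see
Lemma~\ref{lem: busemann}. So no isometry class is lost by this normalization.

\begin{thm}\label{thm: centered}
If $n\ge 2$ and $2\le k\le\infty$, then the space of centered metrics in
$\cR^k_{>0}(\R^n)$ is homeomorphic to $\Omega^k$.
\end{thm}

The next two results need no normalization, and they allow planes of zero
curvature. Let $\cR$ be one of the following spaces.
\begin{itemize}
\item[(a)] $\cR^k_{>0}(\R^n)$, where $n\ge 2$ and $2\le k\le\infty$.
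\item[(b)] The space of metrics in $\cR^k_{\ge 0}(\R^n)$ for which every
compact set carries a smooth function with positive definite Hessian, with
$n$, $k$ as in (a). It contains all metrics in $\cR^k_{\ge 0}(\R^n)$ of
positive curvature or of Euclidean volume growth, see Lemma~\ref{lem: growth}.
\item[(c)] The space of metrics in $\cR^k(\R^n)$ of nonnegative complex
sectional curvature, where $n\ge 3$ and $k=\infty$. For $n=3$ this is all of
$\cR^\infty_{\ge 0}(\R^3)$.
\end{itemize}
We call $g$ {\it narrow\,} if for some $R>0$ the set $\{x: d_g(0,x)=R\}$ has
$d_g$-diameter less than $\sqrt2\,R$. Equivalently, the ideal boundary of $g$
has diameter less than $\pi/2$.

\begin{thm}\label{thm: narrow}
The narrow metrics form a dense open subset of $\cR$ that is homeomorphic to
$\Omega^k$. In particular, $\cR^\infty_{\ge 0}(\R^3)$ has a dense open subset
homeomorphic to $\ell^2$.
\end{thm}

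The function $b_g$ does not depend continuously on $g$. For example, a
paraboloid viewed from points that tend to infinity converges to the flat
metric, while the soul escapes every compact set. Let the {\it Busemann
topology\,} on $\cR$ be the one in which $g_i\to g$ means that $g_i\to g$ in
the $C^k$ topology and $b_{g_i}\to b_g$ uniformly on compact sets.

\begin{thm}\label{thm: whole}
With the Busemann topology $\cR$ is homeomorphic to $\Omega^k$. In particular,
in this topology the set of all complete nonnegatively curved metrics on
$\R^3$, with $k=\infty$, is homeomorphic to $\ell^2$.
\end{thm}

These results fall short of a full analog of~\cite{BH} in two ways. We do not
prove that the whole of $\cR^\infty_{\ge 0}(\R^3)$ or of
$\cR^\infty_{>0}(\R^n)$ is homeomorphic to $\ell^2$ in the unrefined topology,
because our argument breaks down when souls escape to infinity. And for
$n\ge 4$ the three theorems say nothing about nonnegatively curved metrics
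outside (b) and (c).

The idea of the proof is as follows. The conditions defining $\cR$ are neither
open nor convex, but on a {\it compact\,} ball positivity of curvature and
strict convexity of a function are open conditions. Positively curved balls
with a strictly convex defining function therefore form an absolute
neighborhood retract (ANR) $\cE$. Each such ball gives a complete positively
curved manifold, the graph of a convex function that blows up at the boundary.
Modifying a metric by a convex graph is a device of Kronwith~\cite{Kro} and
Guijarro~\cite{Gui}. The main step, Theorem~\ref{thm: approx}, approximates
the metrics in $\cR$ by such graphs in a way that is continuous in the metric.

In case (c) this step uses the Ricci flow on a doubled convex set, an idea of
Cabezas-Rivas and Wilking~\cite{CW}. Their convex sets are not smooth and do
not vary continuously with the metric. We use smooth almost convex sets
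instead, at the price of a small negative curvature, which the flow removes
thanks to the estimates of~\cite{BCW}. No uniqueness theorem for flows from
noncompact or singular initial data, such as~\cite{FLS}, is needed.

The theorems then follow from three known results on separable metrizable
spaces. Recall that an absolute retract (AR) is a contractible ANR.
\begin{itemize}
\item[(T1)] A space is an ANR if for every open cover its identity map is
homotopic to a map that factors through an ANR, by a homotopy each of whose
tracks lies in a member of the cover~\cite[Theorem 7.2]{Han}.
\item[(T2)] If $M$ is a connected manifold of positive dimension, then
$\cR^k(M)$ is homeomorphic to $\Omega^k$~\cite[Theorem 1.1]{BB}.
\item[(T3)] Let $Z$ be an AR. If $Z$ is completely metrizable, then
$Z\times\ell^2$ is homeomorphic to $\ell^2$. If $Z$ is an absolute
$F_{\sigma\delta}$, then $Z\times\Sigma^\omega$ is homeomorphic to
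$\Sigma^\omega$; see~\cite{Tor, BM}.
\end{itemize}
Ishiki~\cite{Ish} recently made a similar use of (T1) for the
Gromov--Hausdorff space.

Finally, the non-separation theorem of~\cite{BH} extends to all dimensions with
no restriction on the metrics. This is much easier than the results above.

\begin{thm}\label{thm: separation}
For all $n\ge 2$ and $0\le k\le\infty$ the space $\cR^k_{\ge 0}(\R^n)$ is
contractible, and any two metrics outside a finite dimensional subset lie in a
continuum that misses the subset.
\end{thm}

Section~\ref{sec: busemann} deals with Busemann functions. The approximation
theorem is proved in Section~\ref{sec: balls} for (a), (b), and in
Section~\ref{sec: ricci} for (c). Section~\ref{sec: proofs} contains the proofs
of Theorems~\ref{thm: centered}--\ref{thm: separation}.

\section{Busemann functions and convexity}
\label{sec: busemann}

We denote by $B_r$ the closed Euclidean $r$-ball about the origin, and by
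$\|\cdot\|_r$ the $C^{\lfloor r\rfloor}$ norm on $B_r$. If complete metrics
converge to a complete metric in the $C^0$ topology, then their balls of a
given radius about the origin stay in a compact set, and their distance
functions converge uniformly on compact sets. Auxiliary objects will be chosen
by means of the following standard lemma.

\begin{lem}\label{lem: selection}
Let $P$ be a metrizable space and let $S(p)$, $p\in P$, be convex subsets of a
topological vector space. Suppose that every point of $P$ has a neighborhood on
which the sets $S(p)$ have a common element. Then there is a continuous map $s$
on $P$ with $s(p)\in S(p)$.
\end{lem}
\begin{proof}
Combine the common elements by a locally finite partition of unity.
\end{proof}

In particular, if a statement holds for all sufficiently small, or all
sufficiently large, values of a positive parameter, locally uniformly on $P$,
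then the parameter can be chosen as a continuous function on $P$. This is what
we mean by choosing it {\it small\,} or {\it large}.

For a continuous function $u$ and a constant $a$ we write $\Hess u\ge ah$ on an
open set if $u(c(s))-as^2/2$ is convex for every unit speed $h$-geodesic $c$ in
the set. By the smoothing theorem of Greene and Wu~\cite{GW}, on each compact
subset such $u$ is a uniform limit of smooth functions $u_i$ with
$\Hess u_i\ge (a-1/i)h$. We call $u$ {\it strictly convex\,} if near every point
$\Hess u\ge ah$ for some $a>0$.

Let $h\in\cR^k_{\ge 0}(\R^n)$ and $d=d_h$. Suppose that $d(x,y)=l>1$ and that
the sectional curvature is at least $\kappa\ge 0$ on the unit ball about $x$.
If a unit speed geodesic $c$ leaves $x$ at an angle $\theta$ with a segment from
$x$ to $y$, then
\begin{equation}\label{form: second var}
d(c(s),y)\le l-s\cos\theta+
\frac{s^2}{2}\Big(\frac1{l-1}-\kappa\Big)\sin^2\theta+o(s^2).
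\end{equation}
This is the second variation formula, applied as in~\cite{GM}: multiply a
parallel field along the segment by the function that equals $1$ on $[0,1]$ and
decreases linearly to $0$ on $[1,l]$.

As a continuous substitute for $b_h$ we use, for $T>0$, the function
\[
u_{h,T}(x)=\sup_{y\in\R^n}\big(d(0,y)-d(x,y)-\max\{0,\,T-d(0,y)\}\big).
\]
It is $1$-Lipschitz for $h$, vanishes at the origin, and is nonincreasing in $T$.

\begin{lem}\label{lem: busemann}
Let $h\in\cR^k_{\ge 0}(\R^n)$.
\begin{enumerate}
\item The supremum defining $u_{h,T}(x)$ is attained at a point $y$ with
$d(x,y)\ge T-3d(0,x)$, and $u_{h,T}$ increases with unit speed along any segment
from $x$ to $y$.
\item $u_{h,T}$ depends continuously on $(h,T)$, and $u_{h,T}\to b_h$ as
$T\to\infty$, in both cases uniformly on compact sets.
\item Given $\eta>0$ and a bounded open set, $\Hess u_{h,T}\ge-\eta h$ on the
set for all large $T$, locally uniformly in $h$.
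\item $b_h$ is convex and has compact sublevel sets.
\item If $h$ has positive curvature, then $e^{b_h}$ is strictly convex, and
translating its minimum point to the origin makes $h$ centered.
\end{enumerate}
\end{lem}
\begin{proof}
Set $R=\max\{T,d(0,x)\}$. If $d(0,y)>R$, then a segment from $x$ to $y$ contains
a point $y'$ with $d(0,y')=R$, and $d(0,y')-d(x,y')\ge d(0,y)-d(x,y)$. So the
supremum can be taken over any compact set containing the $R$-ball of $h$ about
the origin. Hence it is attained, and is continuous in $(h,T,x)$. It is at
least $-d(0,x)$, so a maximizer $y$ satisfies $T-d(0,y)\le 2d(0,x)$. Using the
same $y$ at the points of a segment from $x$ to $y$ completes the proof of (1).
Clearly $u_{h,T}\ge b_h$, and the maximizers go to infinity with $T$, which gives
(2).

The function $u_{h,T}$ is supported from below at $x$ by
$\mathrm{const}-d(\cdot,y)$. Thus (\ref{form: second var}) with $\kappa=0$ yields
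(3), and in the limit the convexity of $b_h$. An unbounded sublevel set of
$b_h$ containing the origin would contain a ray $\gamma$ from the origin,
whereas $b_h(\gamma(t))=t$. This proves (4).

If the curvature is at least $\kappa>0$ within distance $1$ of a bounded open
set $U$, then (\ref{form: second var}) gives, first for $u_{h,T}$ with $T$ large
and then in the limit,
\begin{equation}\label{form: strict}
\Hess e^{b_h}\ge\min\{1,\kappa/2\}\,\big(\inf\nolimits_U e^{b_h}\big)\,h
\quad\text{on } U.
\end{equation}
Let $p$ be the minimum point of $b_h$. Subadditivity of the upper limit shows
that the Busemann function based at $p$ is at least $b_h-b_h(p)\ge 0$, so (5)
holds.
\end{proof}

Let $\cA$ be a subset of $\cR$ with the $C^k$ topology or with the Busemann
topology. We call $\cA$ {\it tame\,} if for every $g\in\cA$ and $c>0$ there is
$\Lambda$ such that $b_h>c$ outside $\Int B_\Lambda$ for all $h\in\cA$ near $g$.
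It is enough to check the inequality on $\partial B_\Lambda$, because the set
$\{b_h\le c\}$ is connected and contains the origin.

\begin{lem}\label{lem: tame}
The following spaces are tame:
\begin{enumerate}
\item $\cR$ with the Busemann topology;
\item the set of narrow metrics in $\cR$, which is open, with the $C^k$ topology;
\item the set of centered metrics in $\cR^k_{>0}(\R^n)$, $k\ge 2$, which is
closed, with the $C^k$ topology.
\end{enumerate}
In the last case the minimum of $b_h$ on $\partial B_r$ has a positive lower
bound locally in $h$ and $r>0$.
\end{lem}
\begin{proof}
Part (1) is immediate from Lemma~\ref{lem: busemann}(4).

If $g$ is narrow, there are $R$ and $\theta<\pi/2$ such that its $R$-sphere about
the origin has diameter less than $2R\sin(\theta/2)$. By compactness the same is
true for all $h$ near $g$, so narrowness is an open condition. Let
$r=d_h(0,x)$ and $t=d_h(0,y)$ be at least $R$. Monotonicity of comparison angles
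gives $d_h(x,y)^2\le r^2+t^2-2rt\cos\theta$. Letting $t\to\infty$ we get
$b_h(x)\ge r\cos\theta$, which proves (2).

The set in (3) is closed because it is defined by the inequalities
$u_{h,T}\ge 0$. Let $h_i\to g$ in this set. Every subsequence of $b_{h_i}$ has a
further subsequence that converges on compact sets to a $g$-convex function
$b\ge 0$ with $b(0)=0$. As $k\ge 2$, the constant $\kappa$ in
(\ref{form: strict}) can be taken independent of $i$, so $e^b$ is strictly
convex. Hence $b$ is positive away from the origin, and by convexity it tends to
infinity at infinity. If tameness failed at $g$, we could choose $h_i$ so that
$\{b_{h_i}\le c\}$ meets $\partial B_r$ for all $r\le i$, and then $\{b\le c\}$
would be unbounded. If the last assertion failed, some such $b$ would vanish at
a point other than the origin.
\end{proof}

The next lemma justifies the description of the space (b). Averaging distance
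functions to gain strict convexity goes back to Perelman~\cite{Per}.

\begin{lem}\label{lem: growth}
If $h\in\cR^k_{\ge 0}(\R^n)$ has positive curvature or Euclidean volume growth,
then every compact set carries a smooth function with positive definite Hessian.
\end{lem}
\begin{proof}
In the first case smooth $e^{b_h}$. In the second case there is $v>0$ such that
$A_T=\{y: T/2\le d(0,y)\le T\}$ has volume at least $vT^n$ for large $T$. Set
\[
\varphi(x)=T^{-n}\int_{A_T}e^{d(0,y)-d(x,y)}\,dy .
\]
Fix $R$, let $c$ be a unit speed geodesic starting at a point $x$ with
$d(0,x)<R$, and let $\theta(y)$ be its angle with the segment from $x$ to $y$,
which is unique for almost all $y$. By Toponogov's theorem
$d(c(s),y)^2\le d(x,y)^2+s^2-2s\,d(x,y)\cos\theta(y)$. So $\varphi\circ c$ is
supported from below at $s=0$ by a smooth function whose second derivative is
at least
\[
T^{-n}\int_{A_T}\Big(e^{-R}\cos^2\theta(y)-\frac{e^R}{T/2-R}\Big)\,dy .
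\]
By Bishop's inequality the part of $A_T$ where $|\cos\theta|<\e$ has volume at
most $C_n\e T^n$. Taking $\e=v/(2C_n)$, we see that the last expression is at
least $e^{-R}\e^2v/2-O(1/T)$. Thus for large $T$ the function $\varphi$ is
strictly convex on the open $R$-ball, and it remains to smooth it.
\end{proof}

\section{Convex balls and complete metrics}
\label{sec: balls}

From now on {\it curvature\,} means sectional curvature in cases (a), (b), and
complex sectional curvature in case (c). In either case the Gauss equation has
the following consequences. If $N$ has curvature at least $-\delta\le 0$, then so
does every hypersurface in $N\times\R$ with semidefinite second fundamental
form. If $\delta=0$ and the form is definite, then the hypersurface has positive
curvature.

Let $\bE$ be the set of triples $e=(h,f,\rho)$, where $h$ is a possibly
incomplete Riemannian metric on $\R^n$, $f\in C^\infty(\R^n)$, and $\rho>0$,
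such that
\begin{itemize}
\item $f<0$ on $B_\rho$, and the component $D=D_e$ of $\{f\le 0\}$ that contains
the origin is compact;
\item on $D$ the $h$-Hessian of $f$ is positive definite and $h$ has nonnegative
curvature.
\end{itemize}
We use the $C^k$ topology for $h$ and the $C^\infty$ topology for $f$. Let
$\cE\subset\bE$ be the subset where $h$ has positive curvature on $D$.

Every critical point of $f$ in $D$ is a nondegenerate local minimum. Since $D$
is connected, $df\neq 0$ on $D\cap\{f=0\}$, and by Morse theory $D$ is a smooth
ball containing exactly one critical point. The ball and the critical point vary
continuously with $f$. As $k\ge 2$, it follows that $\cE$ is open in the convex
set of all triples. A convex subset of a metrizable locally convex space is an
AR, so $\cE$ is an ANR.

\begin{lem}\label{lem: diffeo}
There are diffeomorphisms $\Phi_e\colon\R^n\to\Int D_e$ that restrict to the
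identity on $B_\rho$ and depend continuously on $e\in\bE$ in the $C^\infty$
topology.
\end{lem}
\begin{proof}
Consider the diffeomorphisms $\Psi\colon\R^n\to\Int D_e$ with $\Psi(x)=\rho x$ on
$B_1$. They exist by the disk theorem, and the group $G$ of diffeomorphisms of
$\R^n$ fixing $B_1$ pointwise acts on them freely and transitively. For $e$ near
$e_0$ the boundary of $D_e$ is a normal graph over that of $D_{e_0}$. Hence there
is a diffeomorphism $D_{e_0}\to D_e$, continuous in $e$, that equals
$x\mapsto\rho x/\rho_0$ on $B_{\rho_0}$. So $\Psi$ can be chosen continuously
near any point of $\bE$, and these choices define a principal $G$-bundle over
$\bE$. The group $G$ is contractible, because $t^{-1}\psi(tx)$ equals $x$ on
$B_{1/t}$ for $\psi\in G$ and $0<t\le 1$. Therefore the bundle has a section
$\Psi_e$, see~\cite{Dol}. Set $\Phi_e(x)=\Psi_e(x/\rho)$.
\end{proof}

For $e\in\bE$ let $F=-1/f$ on $\Int D$, and define
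\[
\Gamma(e)=\Phi_e^*\,(h+dF^2).
\]

\begin{prop}\label{prop: Gamma}
The metric $\Gamma(e)$ is complete, positively curved and narrow, and
$\Gamma\colon\bE\to\cR$ is continuous for the Busemann topology. Moreover, set
$g_\lambda=\Gamma(h,\lambda f,\rho)$. Then as $\lambda\to\infty$ we have, locally
uniformly in $e$,
\[
\|g_\lambda-h\|_\rho\to 0,\qquad
b_{g_\lambda}\to d_h(0,\partial D)-d_h(\cdot,\partial D)
\ \text{ uniformly on } B_\rho .
\]
\end{prop}
\begin{proof}
The metric $h+dF^2$ is induced on the graph of $F$ in $(\Int D,h)\times\R$.
Denote its distance function by $\hat d$. Its curvature is positive because
$\Hess F=f^{-2}\Hess f-2f^{-3}df^2$ is positive definite. It is complete because
$F$ is proper and $1$-Lipschitz for $\hat d$. Continuity of $\Gamma$ in the $C^k$
topology is clear.

Identify a collar $\{-1/s_0\le f\le 0\}$ of $\partial D$ with
$\partial D\times[-1/s_0,0]$ so that $f$ is the second coordinate. Given points
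with $s_0\le F(z)\le F(y)$, join them by a path on $[0,1]$ along which $F$ is
affine and whose projection to the connected manifold $\partial D$ has bounded
speed. Along this path $f$ changes by at most $1/F(z)$, so
\begin{equation}\label{form: end}
F(y)-F(z)\le\hat d(z,y)\le\sqrt{(F(y)-F(z))^2+C^2}+\frac{C}{F(z)} .
\end{equation}
Here $s_0$ and $C$ are locally uniform in $e$. For $s\ge F(x)$ put
$\beta_s(x)=s-\hat d(x,\{F=s\})$. If $F(y)\ge s$, then every path from $x$ to $y$
crosses $\{F=s\}$, whence $F(y)-\hat d(x,y)\le\beta_s(x)$. If also $s\ge s_0$,
then (\ref{form: end}) shows that the lower limit of the left side as
$y\to\partial D$ is at least $\beta_s(x)-C/s$. Therefore
\[
\beta(x)=\lim_{y\to\partial D}\big(F(y)-\hat d(x,y)\big)
\]
exists, $\beta(x)\le\beta_s(x)$ for all $s\ge F(x)$, and
$\beta(x)\ge\beta_s(x)-C/s$ for large $s$. Large numbers $s$ are regular values
of $F$, so $\beta_s(x)$, and hence $\beta(x)$, is continuous in $(e,x)$. By
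definition
\[
b_{\Gamma(e)}=\beta\circ\Phi_e-\beta(0),
\]
so $\Gamma$ is continuous for the Busemann topology. Since $F-\hat d(0,\cdot)$ is
bounded, (\ref{form: end}) also shows that the distance spheres about the origin
have uniformly bounded diameter. Thus $\Gamma(e)$ is narrow.

Now replace $f$ by $\lambda f$, so that $F=-1/(\lambda f)$. On $B_\rho$ we have
$g_\lambda-h=dF^2$, which tends to zero with all derivatives. Let $x\in B_\rho$.
The function $F$ is positive and convex along a shortest $h$-geodesic from $x$ to
$\partial D$, so its total variation up to a point $y$ is at most $F(x)+F(y)$.
This gives the first inequality below, and $\beta\le\beta_s$ with
$s=\lambda^{-1/2}$ gives the second one for large $\lambda$:
\[
-d_h(x,\partial D)-F(x)\ \le\ \beta(x)\ \le\
\lambda^{-1/2}-d_h\big(x,\,D\cap\{f=-\lambda^{-1/2}\}\big).
\]
Both sides tend to $-d_h(x,\partial D)$ with the required uniformity.
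\end{proof}

\begin{lem}\label{lem: contractible}
$\bE$ is contractible.
\end{lem}
\begin{proof}
For given $(h,f)$ the parameter $\rho$ ranges over $(0,R)$, where $R$ is the
Euclidean distance from the origin to $\partial D$. Since $R$ is continuous, it
is enough to contract the space of pairs $(h,f)$. Let $q$ be the minimum point of
$f$ in $D$, and let $\Phi=\Phi_{(h,f,R/2)}$. The path $\Phi(s\Phi^{-1}(q))$,
$0\le s\le 1$, joins the origin to $q$ in $\Int D$. Pulling back by the
translations along this path, we deform all pairs to pairs with $q=0$. For these
set
\[
(h_\lambda)_{ij}(x)=h_{ij}(\lambda x),\qquad
f_\lambda(x)=f(0)+\lambda^{-2}\big(f(\lambda x)-f(0)\big),\qquad 0<\lambda\le 1 .
\]
The ball of $f_\lambda$ is a rescaled sublevel set of $f|_D$, so the defining
conditions of $\bE$ persist. The deformation extends continuously to $\lambda=0$.
There the metric has constant coefficients, and the function is a negative
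constant plus a positive definite quadratic form. Such pairs form a convex set.
\end{proof}

\begin{thm}\label{thm: approx}
Let $\cA\subset\cR$ be tame, and let $\e\le 1$ and $T_0$ be positive continuous
functions on $\cA\times[1,\infty)$. Then there is a continuous map
$\sigma\colon\cA\times[1,\infty)\to\cE$ such that $g=\Gamma(\sigma(h,\rho))$
satisfies
\[
\|g-h\|_\rho<\e,\qquad b_h-\e<b_g<u_{h,T_0}+\e\ \text{ on } B_\rho .
\]
\end{thm}

It suffices to construct $(h',f,\rho)\in\cE$ and $T\ge T_0$, continuous in
$(h,\rho)$, such that
\begin{equation}\label{form: goal}
\|h'-h\|_\rho<\frac\e2,\qquad
\big|\,d_{h'}(\cdot,\partial D)+u_{h,T}-\mathrm{const}\,\big|<\frac\e4
\ \text{ on } B_\rho .
\end{equation}
Indeed, since $u_{h,T}(0)=0$, the function
$d_{h'}(0,\partial D)-d_{h'}(\cdot,\partial D)$ is then within $\e/2$ of
$u_{h,T}$ on $B_\rho$. Also $b_h\le u_{h,T}\le u_{h,T_0}$. By
Proposition~\ref{prop: Gamma} we can take $\sigma=(h',\lambda f,\rho)$ with
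$\lambda$ large.

\begin{proof}[Proof of Theorem~\ref{thm: approx} in cases \textup{(a)} and \textup{(b)}]
Set $c=1+\max_{B_\rho}d_h(0,\cdot)$ and $\eta=\e/8$. By tameness we can choose
$\Lambda>\rho$ so large that $b_h>c+1$ outside $\Int B_\Lambda$.

For a given $(h,\rho)$ take a smooth function $\varphi$ with positive definite
Hessian on $B_{\Lambda+2}$, see Lemma~\ref{lem: growth}, and scale it so that
$|\varphi|<\eta/2$ there. By Lemma~\ref{lem: busemann}(3) the function
$u_{h,T}+\varphi$ is strictly convex on $\Int B_{\Lambda+1}$ for all large $T$.
The same $\varphi$ and the same lower bound on $T$ work for all nearby
$(h,\rho)$. Hence we can choose $T\ge T_0$ so large that, with $u=u_{h,T}$, there
are smooth functions $f$ on $\R^n$ satisfying
\[
|f-(u-c)|<\eta\quad\text{and}\quad\Hess f>0\quad\text{on } B_\Lambda .
\]
We also require $T$ to be so large that for $x\in B_\Lambda$ the maximizers in
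Lemma~\ref{lem: busemann}(1) lie outside $B_\Lambda$. The displayed conditions
are convex in $f$, and they persist under small changes of $(h,\rho)$ because $u$
varies continuously. Lemma~\ref{lem: selection} provides a continuous choice of
$f$.

We have $u\le c-1$ on $B_\rho$ and $u\ge b_h>c+1$ on $\partial B_\Lambda$. So
$f<0$ on $B_\rho$, and the component $D$ of $\{f\le 0\}$ containing the origin
lies in $\Int B_\Lambda$. On $\partial D$ we have $|u-c|<\eta$. The function $u$
is $1$-Lipschitz, and from any $x\in B_\rho$ it increases with unit speed along
a segment that leaves $D$. Therefore
\begin{equation}\label{form: distance}
\big|\,d_h(x,\partial D)+u(x)-c\,\big|<\eta\quad\text{for } x\in B_\rho .
\end{equation}
For $\alpha>0$ the metric $h'=h+\alpha^2df^2$ is induced on the graph of
$\alpha f$, so it has positive curvature on $D$. If $\alpha$ is small, then the
$h'$-Hessian of $f$ is positive definite on $D$, and (\ref{form: goal}) holds.
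\end{proof}

\section{Ricci flow: making the curvature positive}
\label{sec: ricci}

Here we prove Theorem~\ref{thm: approx} in case (c). The previous argument does
not apply, because a metric with a closed geodesic, such as a capped cylinder,
carries no strictly convex function. We use the following facts about the Ricci
flow $g(t)$ on a closed $n$-manifold $M$. Recall that curvature now means complex
sectional curvature.
\begin{itemize}
\item[(R1)] For every $v_0>0$ there are $\tau,C>0$, depending only on $n$ and
$v_0$, with the following property. If all unit balls of $g(0)$ have volume at
least $v_0$ and $g(0)$ has curvature at least $-\delta$, where $0\le\delta\le 1$,
then the flow exists on $[0,\tau]$, has curvature at least $-C\delta$, and
satisfies $|\mathrm{Rm}|\le C/t$; see~\cite[Theorem 2]{BCW}.
\item[(R2)] Under these bounds
$d_{g(0)}-C'\sqrt t\le d_{g(t)}\le e^{C't}d_{g(0)}$, where $C'=C'(n,C)$;
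see e.g.~\cite[Lemma 2.1]{FLS}.
\item[(R3)] Under the same bounds, suppose that $g(0)$, its inverse and all its
derivatives are bounded on a coordinate ball. Then on any smaller ball the same
holds for $g(t)$ and $0\le t\le\tau$, with constants depending only on these
data. This follows from Chen's local curvature estimate~\cite{Che} and Shi's
estimates with bounds on the initial derivatives; see~\cite[Appendix C]{CW}.
\item[(R4)] If $M$ is homeomorphic to a sphere and $g(0)$ has nonnegative
curvature, then $g(t)$ has positive curvature for $t>0$;
see~\cite[Proposition 3.3]{CW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: approx} in case \textup{(c)}]
All objects below depend continuously on $(h,\rho)$. Write $d=d_h$ and set
$c=2+\max_{B_{\rho+1}}d(0,\cdot)$. Choose $\Lambda>\rho+1$ so large that
$b_h>c+2$ outside $\Int B_\Lambda$. Let $l=2+\max_{B_\Lambda}d(0,\cdot)$, and let
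$K$, $K'$ be the closed $h$-balls about the origin of radii $l$, $2l+1$.

\smallskip
{\it Step 1. A smooth function with inward gradient.}
For $x\in K$ consider the open set
\[
O_x=\{\xi\in T_x\R^n:\ |\xi|_h<l+1,\ \exp_x\xi\in\Int B_1\}.
\]
We claim that there is a smooth function $w$ such that for all $x\in K$
\begin{equation}\label{form: w}
\big|w(x)-\tfrac12 d(0,x)^2\big|<\tfrac12,\qquad
-\nabla w(x)\ \text{ lies in the convex hull of } O_x .
\end{equation}
At a point $y$ where $\frac12d(0,\cdot)^2$ is differentiable, $\exp_y$ takes its
negative gradient to the origin. If $y$ is close enough to $x\in K$, then by
uniform continuity of $h$ and $\exp$ the negative of its differential at $y$,
converted to a vector by $h_x$, lies in $O_x$. So the Euclidean convolution of
$\frac12d(0,\cdot)^2$ with a mollifier of small support satisfies
(\ref{form: w}). These conditions are convex in $w$ and persist under small
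changes of $(h,\rho)$, so we can fix a continuous choice of $w$.

\smallskip
{\it Step 2. A convex domain for a nearby metric.}
Let $\delta\le 1$ be a positive continuous function, to be specified in Step 4.
Choose $\alpha\in(0,1]$ so small that $h_\alpha=e^{2\alpha w}h$ has curvature at
least $-\delta$ on $B_\Lambda$, that $\|h_\alpha-h\|_\rho<\e/4$, and that paths in
$B_\Lambda$ of length at most $l+1$ in one of the metrics $h$, $h_\alpha$ have the
same length up to $\e/20$ in the other one. Choose $\eta>0$ with
\[
\eta<\alpha/4,\qquad \eta<\e/20,\qquad \eta\,(l+1)^2<1/2 .
\]
Choose $T\ge T_0$ so large that $u=u_{h,T}$ satisfies
$\Hess u\ge-\frac\eta2h$ near $K'$, and that for $x\in K$ the maximizers in
Lemma~\ref{lem: busemann}(1) lie outside $K$. By smoothing and
Lemma~\ref{lem: selection} we get a smooth function $v$ with
\[
|v-(u-c)|<\eta\quad\text{and}\quad\Hess v>-\eta h\quad\text{on } K' .
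\]
Then $v<-1$ on $B_{\rho+1}$ and $v>1$ on $K\smallsetminus\Int B_\Lambda$. Thus
$W=K\cap\{v\le 0\}$ satisfies $B_{\rho+1}\subset W\subset\Int B_\Lambda$.

If $x\in K$ and $\xi\in O_x$, then the geodesic $\exp_x(s\xi)$, $0\le s\le 1$,
stays in $K'$, so $-1>v(\exp_x\xi)\ge v(x)+dv(\xi)-\frac14$. Together with
(\ref{form: w}) this gives
\begin{equation}\label{form: transverse}
\langle\nabla v,\nabla w\rangle_h\ge\tfrac14
\quad\text{on } K\cap\{v\ge-\tfrac12\}.
\end{equation}
In particular, $W$ is a smooth compact domain. By (\ref{form: w}) the
trajectories of $-\nabla w$ that start in $B_\Lambda$ stay in $K$. By
(\ref{form: transverse}) those starting outside $W$ reach $\partial W$ in finite
time and transversally. So $W$ is a retract of $B_\Lambda$, and hence is
contractible.

The second fundamental form of $\partial W$ for $h_\alpha$ is the restriction to
$\partial W$ of
\[
\frac{e^{\alpha w}}{|\nabla v|_h}
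\big(\Hess_h v+\alpha\langle\nabla v,\nabla w\rangle_h\,h\big),
\]
which is positive definite because $\eta<\alpha/4$. Finally, the argument that
proved (\ref{form: distance}) and the choice of $\alpha$ yield
\begin{equation}\label{form: distance W}
\big|\,d_{h_\alpha}(x,\partial W)+u(x)-c\,\big|<\frac{2\e}{20}
\quad\text{for } x\in B_\rho .
\end{equation}

\smallskip
{\it Step 3. The double.}
Choose $\mu$ so large that $q=e^{\mu v}-1$ has positive definite
$h_\alpha$-Hessian along $\partial W$. Then choose $a>0$ so small that the Hessian
is positive definite on the collar $W\cap\{q\ge-a\}$, that $v>-\frac12$ on the
collar, and that the gradient lines of $q$ cross it in $h_\alpha$-length less than
$\e/20$. Fix a smooth convex function $\chi$ that vanishes on $(-\infty,-1]$ and
has $\chi(0)=1$. The function $s^2+\chi(q(x)/a)$ is convex on
$(W,h_\alpha)\times\R$, and
\[
M=\{(x,s)\in W\times\R:\ s^2+\chi(q(x)/a)=1\}
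\]
is a smooth closed hypersurface. The induced metric $g(0)$ has curvature at least
$-\delta$ and is invariant under $s\mapsto-s$. The manifold $M$ is the double of
the contractible manifold $W$. So it is a homotopy sphere, and hence is
homeomorphic to $S^n$.

We identify $M\cap\{s>0\}$ with $\Int W$ by projection. Then $g(0)=h_\alpha$
outside the collar, and in particular on $B_{\rho+1}$. A path from $x\in B_\rho$
to the {\it equator\,} $M\cap\{s=0\}$ has to reach the collar and then descend
from $s=1$ to $s=0$, and over a gradient line of $q$ the descent takes length less
than $1+\e/20$. Hence the $g(0)$-distance from $x$ to the equator is within
$\e/20$ of $1+d_{h_\alpha}(x,\partial W)$.

Call a bound {\it uniform\,} if it holds locally uniformly in $(h,\rho)$ and does
not depend on $\delta$ or on the choices in Steps 2 and 3. Since $\alpha\le 1$ and
$w$ was fixed in Step 1, the metric $h_\alpha$, its inverse and each of its
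derivatives are uniformly bounded on $B_\Lambda$. If $\gamma\colon[0,1]\to K$ is
an $h$-segment from $x\in W$ to the origin, then $(v\circ\gamma)''>-\frac12$, and
so
\[
v(\gamma(s))\le(1-s)\,v(x)-\tfrac34s\le\max\{v(x),-\tfrac34\}.
\]
Thus a segment that starts in $W\cap\{q\le-a\}$ stays in this set. Every point of
$M$ is within distance $3$ of $(W\cap\{q\le-a\})\times\{1\}$, so the diameter of
$M$ is uniformly bounded. As $M$ contains $(B_1,h_\alpha)$, the Bishop--Gromov
inequality gives a uniform lower bound on the volumes of its unit balls.

\smallskip
{\it Step 4. The flow.}
Let $g(t)$ be the Ricci flow starting at $g(0)$. By Step 3 the statements
(R1)--(R3) apply with uniform constants, the last one to the balls
$B_\rho\subset B_{\rho+1}$. In particular, by the flow equation
$\|g(t)-g(0)\|_\rho$ is at most a uniform multiple of $t$. So we can choose a small
time $t=t(h,\rho)\le\tau/2$, {\it independent of $\delta$}, such that
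$\|g(t)-g(0)\|_\rho<\e/4$ and $|d_{g(t)}-d_{g(0)}|<\e/20$.

We claim that $g(t)$ has positive curvature if $\delta$ is small enough, locally
uniformly in $(h,\rho)$ and for all choices in Steps 2 and 3. Otherwise there are
parameters $(h_i,\rho_i)\to(h,\rho)$, numbers $\delta_i\to 0$, and corresponding
flows $(M_i,g_i)$ whose curvature is not positive at the times
$t_i=t(h_i,\rho_i)$. These times tend to $t=t(h,\rho)>0$. On $[t/4,\,3t/2]$ the
flows have bounded curvature tensor by (R1), bounded diameter by (R2), and volume
bounded below by (R3). By Cheeger's injectivity radius estimate and Hamilton's
compactness theorem~\cite{Ham}, a subsequence converges smoothly, up to
diffeomorphisms, to a Ricci flow on a closed manifold homeomorphic to $S^n$. The
limit has nonnegative curvature by (R1). By (R4), applied from the time $t/2$, its
curvature at the time $t$ is positive. So the curvature of $g_i(t_i)$ is positive
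for large $i$, a contradiction.

We now choose $\delta$ small as in the claim, and carry out Steps 2 and 3. The
hypersurfaces $M$ for nearby parameters are normal graphs over each other, and on
a closed manifold the Ricci flow depends continuously on the initial metric in the
$C^\infty$ topology. Hence $(M,g(t))$ varies continuously with $(h,\rho)$.

\smallskip
{\it Step 5. The ball.}
The flow preserves the reflection $s\mapsto-s$, so the equator is totally geodesic
for $g(t)$. Let $r$ be the $g(t)$-distance to the equator, viewed as a function on
$\Int W$. By (\ref{form: distance W}) and Steps 3 and 4,
\begin{equation}\label{form: r}
|\,r+u-c-1\,|<\frac{4\e}{20}\quad\text{on } B_\rho .
\end{equation}
Let $\kappa>0$ be a lower bound on the sectional curvature of $g(t)$. Suppose that
a unit speed geodesic $\gamma$ leaves $x$ at an angle $\theta$ with a shortest
segment to the equator. The second variation formula for a parallel field gives
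\[
r(\gamma(s))\le r(x)-s\cos\theta-\tfrac12\kappa\,r(x)\,s^2\sin^2\theta+o(s^2).
\]
Therefore $e^{-r}$ is strictly convex on $(\Int W,g(t))$.

Set $m=\min_{B_\rho}r>0$, and let $L$ be the compact subset $\{r\ge m/4\}$ of
$\Int W$. A smoothing of $e^{-r}-e^{-m/2}$ near $L$, extended to $\R^n$, is a
function $f$ with the following properties: its $g(t)$-Hessian is positive definite
on $L$, and, with $\zeta=\min\{m/8,\e/20\}$,
\[
f<0\ \text{ on }\{r\ge m/2+\zeta\},\qquad
f>0\ \text{ on } L\cap\{r\le m/2-\zeta\}.
\]
These conditions are convex in $f$ and persist under small changes of $(h,\rho)$,
so $f$ can be chosen continuously. In the same way choose a smooth function
$\psi\colon\R^n\to[0,1]$ that equals $1$ near $L$ and has compact support in
$\Int W$. Put
\[
h'=\psi\,g(t)+(1-\psi)\,h .
\]
The function $f$ is negative on $B_\rho$, and the component $D$ of $\{f\le 0\}$
containing the origin lies in $L$. Thus $(h',f,\rho)\in\cE$. On $\partial D$ we
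have $|r-m/2|<\zeta$, so $d_{h'}(\cdot,\partial D)$ is within $\e/20$ of $r-m/2$ on
$B_\rho$. With (\ref{form: r}) this gives the second inequality in
(\ref{form: goal}). The first one follows from the choice of $\alpha$ and $t$.
\end{proof}

\section{Recognizing the spaces of metrics}
\label{sec: proofs}

\begin{prop}\label{prop: AR}
Each of the three spaces in Lemma~\ref{lem: tame} is an AR.
\end{prop}
\begin{proof}
Let $\cA$ be the space in question. We apply Theorem~\ref{thm: approx} with
$\e\le 1/\rho$, and define a continuous map $\Gamma'\colon\bE\to\cA$, as follows.

For the narrow metrics let $T_0=1$ and $\Gamma'=\Gamma$.

For $\cR$ with the Busemann topology let $\Gamma'=\Gamma$, and choose $T_0$ so large
that $u_{h,T_0}<b_h+1/\rho$ on $B_\rho$. This is possible locally uniformly in
$(h,\rho)$, because $u_{h,T}$ decreases to $b_h$ and both functions are now
continuous in $h$. The metric $g=\Gamma(\sigma(h,\rho))$ then satisfies
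$|b_g-b_h|<2/\rho$ on $B_\rho$.

For the centered metrics let $p(e)$ be the minimum point of $b_{\Gamma(e)}$, and let
$\Gamma'(e)$ be the pullback of $\Gamma(e)$ by $x\mapsto x+p(e)$. It is centered by
Lemma~\ref{lem: busemann}(5). A convex function has connected sublevel sets, so if
its values on a Euclidean sphere exceed its value at the center, then its minimum
lies inside the sphere. In view of Proposition~\ref{prop: Gamma} this shows that
$p$, and hence $\Gamma'$, is continuous. Let $T_0=1$, and use the last assertion of
Lemma~\ref{lem: tame} to choose $\e$ smaller than the minimum of $b_h$ on
$\partial B_{1/\rho}$. Then for $g=\Gamma(\sigma(h,\rho))$ we have $b_g>0=b_g(0)$ on
this sphere, so $|p(\sigma(h,\rho))|<1/\rho$.

In each case define $H\colon\cA\times[0,1]\to\cA$ by
\[
H(h,0)=h,\qquad H(h,t)=\Gamma'(\sigma(h,1/t))\ \text{ for } t>0 .
\]
The above estimates and the inequality $\|g-h\|_\rho<1/\rho$ show that $H$ is
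continuous at $t=0$. Given an open cover of $\cA$, choose a positive continuous
function $t$ on $\cA$ so small that each set $H(\{h\}\times[0,t(h)])$ lies in a
member of the cover. The map $h\mapsto H(h,t(h))$ factors through the ANR $\cE$, so
$\cA$ is an ANR by (T1). The map $H(\cdot,1)$ factors through $\bE$, so $\cA$ is
contractible by Lemma~\ref{lem: contractible}.
\end{proof}

As in~\cite{BH, BB}, a group of diffeomorphisms splits off as a factor. Here the
diffeomorphisms of a single coordinate axis are enough.

\begin{lem}\label{lem: factor}
Let $\cA\subset\cR^k_{\ge 0}(\R^n)$ be invariant under the diffeomorphisms that fix
the origin, and give it the $C^k$ topology or the Busemann topology. Then $\cA$ is
homeomorphic to $Z\times\Omega^k$ for some retract $Z$ of $\cA$.
\end{lem}
\begin{proof}
Let $G$ be the group of increasing diffeomorphisms of $\R$ that fix $0$, with the
$C^{k+1}$ topology. The map $\phi\mapsto\phi^*dx^2$ is a homeomorphism of $G$ onto
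$\cR^k(\R)$, which is homeomorphic to $\Omega^k$ by (T2). Pullback by
$\phi\times\mathrm{id}_{\R^{n-1}}$ is a continuous action of $G$ on $\cA$. For the
Busemann topology note that the Busemann function of the pullback is
$b_g\circ(\phi\times\mathrm{id})$. Since $g\in\cA$ is complete,
\[
\phi_g(x)=\int_0^x\sqrt{g_{11}(s,0,\dots,0)}\,ds
\]
is an element of $G$, and it depends continuously on $g$. Let
$Z=\{g\in\cA:\phi_g=\mathrm{id}\}$. The action map $Z\times G\to\cA$ has the
continuous inverse
$g\mapsto\big((\phi_g^{-1}\times\mathrm{id})^*g,\ \phi_g\big)$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm: centered}--\ref{thm: whole}]
The narrow metrics form an open subset of $\cR$ by Lemma~\ref{lem: tame}. They are
dense by Proposition~\ref{prop: Gamma} and Theorem~\ref{thm: approx}, applied to a
one-point set $\cA$ with $\e=1/\rho$.

Let $\cA$ be one of the spaces in Lemma~\ref{lem: tame}. By
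Proposition~\ref{prop: AR} and Lemma~\ref{lem: factor} it is homeomorphic to
$Z\times\Omega^k$, where $Z$ is an AR and a closed subset of $\cA$. By (T3) it
remains to check that $\cA$ is completely metrizable if $k=\infty$, and is an
absolute $F_{\sigma\delta}$ if $k$ is finite. The space $\cR^k(\R^n)$ has the
required property by (T2), and the property passes to $G_\delta$ subsets and to
products with the separable Fr\'echet space $C^0(\R^n)$.

Since $k\ge 2$, nonnegativity of curvature is a closed condition. Positivity of
curvature on $B_j$, and existence of a function with positive definite Hessian on
$B_j$, are open conditions. So $\cR$ is a $G_\delta$ subset of $\cR^k(\R^n)$, and
by Lemma~\ref{lem: tame} so are the sets of narrow and of centered metrics. With
the Busemann topology $\cR$ is the graph of the map $g\mapsto b_g$ in
$\cR\times C^0(\R^n)$. This map is the pointwise limit of the continuous maps
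$g\mapsto u_{g,j}$, so its graph is a $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: separation}]
For $0<\lambda\le 1$ the metric with coefficients $g_{ij}(\lambda x)$ is isometric
to $\lambda^{-2}g$. Letting $\lambda$ decrease to $0$ deforms
$\cR^k_{\ge 0}(\R^n)$ into the convex set of metrics with constant coefficients,
which proves contractibility.

By Lemma~\ref{lem: factor} the space $\cR^\infty_{\ge 0}(\R^n)$ is homeomorphic to
$Z\times\ell^2$, where $Z$ is metrizable and path-connected. So any two metrics
$g_1$, $g_2$ lie in $I\times\ell^2$, where $I\subset Z$ is an arc or a point. This
product is homeomorphic to $\ell^2$, and we can finish as in~\cite{BH}. Let $S$ be
a finite dimensional subset of $\cR^k_{\ge 0}(\R^n)$ that misses $g_1$ and $g_2$.
Embed a cube of dimension at least $\dim S+2$ into $I\times\ell^2$ so that $g_1$,
$g_2$ are interior points. By compactness the cube remains embedded in the $C^k$
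topology. By Mazurkiewicz's theorem~\cite[Theorem 1.8.19]{Eng} its interior
contains a continuum that joins $g_1$ to $g_2$ and misses $S$.
\end{proof}

\end{document}
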